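\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\e{\varepsilon}
\def\Re{{\rm Re}\,}
\def\one{{\bf 1}}

\begin{document}

\title{Rigorous four-dimensional lattice results on the MSSM electroweak bubble wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wall between the symmetric and Higgs phases in the 4-dimensional (4d) lattice theory of the bosonic sector of the MSSM. Both Higgs doublets, the third generation squarks and the SU(2)$\times$SU(3) gauge fields are dynamical. At weak coupling and any fixed temporal extension we prove that the one-loop potential gives the tension of the wall, its intrinsic profile and the variation of $\beta$ across it. The error bounds vanish as a power of the coupling. They are uniform in the area and the length of the lattice, so they hold in the infinite volume limit.
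\end{abstract}

\section{Introduction}

The Universe contains far more baryons than antibaryons. If this excess arose at the electroweak phase transition (EWPT) \cite{KRS}, it was produced at the walls of bubbles of the Higgs phase, and its size depends on their structure. The standard model has no such walls, since its first order line ends at a Higgs mass of about 72 GeV \cite{end}. In the minimal supersymmetric standard model (MSSM) a light stop can make the transition strong \cite{CQW}.

Csikor et al.\ \cite{Csikor} simulated the bosonic MSSM on 4d lattices and found a strength consistent with one-loop perturbation theory (PT). On lattices of size $2\cdot L^2\cdot192$, $L\le16$, they measured a wall width that grows like $\log L$, and $\Delta\beta=0.0061\pm0.0003$, against $0.0046\pm0.0010$ in PT. The tension and the wall profiles were measured in a 3d effective theory with two doublets \cite{LR01}, and the transition was later simulated at $m_h\approx126$ GeV \cite{LNR}. LHC data strongly disfavour the light stop scenario \cite{LHC}. The analytic method used for its walls, namely solving classical equations with an effective potential \cite{MQS}, remains the standard one in other models.

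There are two obstacles to justifying this method. One side of the wall is the symmetric phase, where PT is infrared divergent \cite{Linde}. Moreover the wall fluctuates, so its averaged profile depends on the area. For the profile of $\tan\beta$ both points were made in \cite{LR98}. The closest rigorous results that we know of are the van der Waals limit of the tension in Ising models with Kac potentials \cite{Kac} and the surface order bounds for $\phi^4_3$ \cite{CGW}. Those models have no gauge field, and a symmetry relates their two phases. For lattice Yang--Mills theory the leading term of the bulk free energy is known \cite{Chatterjee}.

In this paper we derive the tension, the intrinsic profile and $\Delta\beta$ from the full lattice functional integral at weak coupling (Theorem 2 and its Corollary). Three tools are borrowed: the comparison with a Gaussian theory in an axial gauge \cite{Chatterjee}, the combination of Gaussian free energies with chessboard estimates \cite{BCK}, and the completion of a square due to Bogomolny and to Modica and Mortola \cite{BMM}. Bulk errors grow with the length of the lattice and would swamp the free energy of the wall. The main task is to confine them to the wall itself.

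\section{MSSM on the 4d lattice}

We keep the fields and the action of \cite{Csikor}, and go beyond the existing lattice studies of the wall in three ways:\\
a) The agreement with PT is proved, with error bounds, for every temporal extension $L_t\ge2$.\\
b) The area and the length of the lattice may tend to infinity at fixed couplings.\\
c) The profile is defined locally, so displacements of the wall do not smear it.\\
The price is that the couplings must be small.

We use lattice units on a periodic lattice $\Lambda$ of size $L_t\cdot L^2\cdot L_z$. Direction 0 is time, $T=1/L_t$, and $z=x_3$. A \emph{slice} is a set of constant $z$; it has $A=L_tL^2$ sites. The action consists of Wilson plaquette terms for the SU(2)$\times$SU(3) links $U_l$, hopping terms for $H_1,H_2,\tilde Q,\tilde U,\tilde D$, and the potential
\begin{align*}
&m_1^2|H_1|^2+m_2^2|H_2|^2-m_{12}^2(H_1^\dagger\tilde H_2+h.c.)
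+m_Q^2|\tilde Q|^2+m_U^2|\tilde U|^2+m_D^2|\tilde D|^2\\
&+\tfrac12g_w^2\,{\cal D}_w^2+\tfrac12g_s^2\,{\cal D}_s^2
+h_t^2\big(|\tilde Q\tilde U|^2+|H_2|^2|\tilde U|^2+|\tilde Q^\dagger\tilde H_2|^2\big).
\end{align*}
Here $\tilde H_2=i\tau_2H_2^*$, and ${\cal D}_{w},{\cal D}_s$ are the usual D-terms. Weak coupling means $\e\to0$ in
\begin{gather*}
(g_w,g_s,h_t)=\e\,(\hat g_w,\hat g_s,\hat h_t),\\
m_{1,2}^2=\tfrac12(m_A^2+\e^2\mu)\pm\e b,\qquad m_{12}^2=\tfrac12(m_A^2-\e^2\mu).
\end{gather*}
We fix $L_t$ and the positive numbers $\hat g_w,\hat g_s,\hat h_t,m_A,m_Q,m_U,m_D,b$, and tune $\mu$ to the transition. Throughout, $L$ and $L_z$ are powers of two with
\begin{equation}\label{size}
L\ge\e^{-2},\qquad \e^{-2}\le L_z\le e^L .
\end{equation}

Define the light and heavy doublets
\[
\phi=\e(\tilde H_2+H_1)/\sqrt2,\qquad \chi=\e(\tilde H_2-H_1)/\sqrt2 ,
\]
and let $q,u,d$ be $\e$ times the squark fields. Write $\rho_x=|\phi_x|$, $\Xi=(\chi,q,u,d)$ and $\psi=(\phi,\Xi)$. The action becomes
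\begin{equation}\label{action}
S=\e^{-2}\sum_j|f_j|^2+\sum_x\big(\mu\rho_x^2-2\e^{-1}b\,\Re\phi_x^\dagger\chi_x\big).
\end{equation}
The $f_j$ are the plaquette terms $(U_p-1)/\hat g$ of the two groups (in Hilbert--Schmidt norm), the hopping terms $U_l\psi_y-\psi_x$, and the site terms. The latter are $m_A\chi$, $m_Qq$, $m_Uu$, $m_Dd$ and the D- and F-terms. They are polynomials of degree at most two that vanish at $\Xi=0$.

The weak D-term is proportional to $q^\dagger\vec\tau q-(\phi^\dagger\vec\tau\chi+h.c.)$, and $2|\Re\phi^\dagger\chi|\le|\phi^\dagger\vec\tau\chi+h.c.|$. Hence for any $\eta>0$ and small $\e$,
\begin{equation}\label{stab}
\e^{-1}|\Re\phi^\dagger\chi|\le\eta\,\e^{-2}\sum_{\rm site}|f_j|^2+C_\eta .
\end{equation}
We set $E=\e^{-2}\sum_j|f_j|^2+\sum_x\rho_x^2$.

At $\Xi=0$ the field dependent masses are
\[
m_W^2=\hat g_w^2\rho^2/2,\qquad m_t^2=\hat h_t^2\rho^2/2,\qquad m_H^2=m_A^2+m_W^2 .
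\]
Three real components of $\chi$, including the one along $\phi$, have mass $m_H$. The squared masses of the two stops are shifted by $m_t^2$. The one-loop potential \cite{CW}, without high temperature expansion, is
\begin{gather}
V_\mu(\rho)=\mu\rho^2-b^2\rho^2/m_H^2+V_1(\rho^2),\label{V}\\
V_1=\tfrac92J(0,m_W^2)+\tfrac32J(m_A^2,m_W^2)+3J(m_Q^2,m_t^2)+3J(m_U^2,m_t^2),\nonumber\\
J(m^2,y)=\frac1{L_t}\sum_{p_0}\int\frac{d^3p}{(2\pi)^3}\log\Big(1+\frac y{\hat p^2+m^2}\Big),\nonumber
\end{gather}
with $\hat p_\nu=2\sin(p_\nu/2)$. We assume
\begin{equation}\label{assume}
b^2\ge m_A^2V_1'(0).
\end{equation}
This puts the transition at $\mu>0$, where the action is stable along the D-flat direction.

\begin{lemma}
There are $\mu_c>0$ and $\rho_c>0$ such that $V:=V_{\mu_c}$ is non-negative and vanishes only at $0$ and $\rho_c$. It is comparable to ${\rm dist}(\rho,\{0,\rho_c\})^2$ on $[0,\infty)$.
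\end{lemma}

\begin{proof}
Put $y=\rho^2$. We have $V_1(y)=\int\log(1+y/s)\,dn(s)$, where $n$ is bounded and increasing. The static $W$ modes give $n(s)\asymp s^{3/2}$ at small $s$. Thus $V_\mu=y(\mu-G(y))$ with
\[
G(y)=\frac{b_0}{s_0+y}-\int_0^\infty\frac{n(s)\,ds}{s(s+y)},\qquad
s_0=\frac{2m_A^2}{\hat g_w^2},\quad b_0=\frac{2b^2}{\hat g_w^2}.
\]
By (\ref{assume}), $G(0)\ge0$. Also $G'(0^+)=+\infty$ and $G(\infty)=0$. So $\mu_c:=\max G>G(0)$ is positive and is attained at some $y>0$. For $R=(s_0+y)(\mu_c-G)\ge0$ one finds
\[
\frac d{dy}\big[(s_0+y)^2R'\big]
=2(s_0+y)\Big[\mu_c+\int_0^\infty\frac{(s-s_0)^2}{(s+y)^3}\frac{n(s)}s\,ds\Big]>0 .
\]
Hence $R'$ has at most one zero, and $R''>0$ there. The maximum of $G$ is therefore unique and non-degenerate.
\end{proof}

From now on $\mu$ lies in a fixed compact neighbourhood of $\mu_c$ in $(0,\infty)$, and $\e$ is sufficiently small. Constants $c,C>0$ do not depend on $\e,\mu,L,L_z$. Let $r$ be the largest power of two not exceeding $\e^{-1/100}$, and put
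\[
\delta=r^{-1/6},\qquad \ell=\log(1/\e),\qquad I_0=[0,\delta],\qquad I_1=[\rho_c-\delta,\rho_c+\delta].
\]
The windows $I_0$ and $I_1$ mark the symmetric and the Higgs phase.

\section{Strength of the phase transition}

We first locate the transition. The estimates of this section are made general enough to be used for the wall.

Tile $\Lambda$ by $n_B$ closed \emph{blocks} $B$, translates of $\mathbb Z_{L_t}\times\{0,\dots,r\}^3$. In sums over a block, such as $S_B$ and $E_B$, a term common to several blocks is shared equally among them. No term of $S$ crosses a lattice plane, so the measure is reflection positive in the planes $x_i={\rm integer}$. This gives the chessboard estimate \cite{FILS}: for non-negative functions $g_B$ of the variables in $B$,
\begin{equation}\label{chess}
\Big\langle\prod_Bg_B\Big\rangle\le\prod_B\|g_B\|,\qquad
\|g\|:=\Big\langle\prod_{B'}\vartheta_{B'}g\Big\rangle^{1/n_B}.
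\end{equation}
Here $\vartheta_{B'}$ carries $g$ to $B'$ by reflections in block faces. The same estimate holds for a tiling by columns parallel to the $z$ axis.

\medskip\noindent{\it Gaussian integrals.}
Call the temporal links from $x_0=L_t-1$ to $x_0=0$ \emph{closing}. The background $(P,\bar\phi)$ has the value $P=(P_w,P_s)$ on the closing links and $1$ on all other links, with $\phi=\bar\phi$ and $\Xi=0$. It is \emph{flat} if $P_w\bar\phi=\bar\phi$. In that case $P_w=1$ or $\bar\phi=0$.

Write $U=e^{i\e a}\bar U$ and $\psi=\bar\psi+\e\eta$, with $a_3=0$, and let $\xi=(a,\eta)$. There are 65 real variables per site. On a flat background $f_j/\e$ has a linear part $l_j(\xi)$, and we set $Q=\sum_j|l_j|^2$. Its spatial Fourier transform is a matrix $\hat Q(p)$. The Gaussian free energy density of $Q+\nu$ is
\[
{\cal F}_\nu=\frac1{2L_t}\int\frac{d^3p}{(2\pi)^3}\log\det(\hat Q(p)+\nu)+{\rm const}.
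\]
We multiply the a priori measure by a factor ${\rm const}\cdot\e^{-65}$ per site, chosen so that ${\cal F}_0=0$ for $P=1$, $\bar\phi=0$. This changes no expectation value.

\begin{lemma}
On flat backgrounds,
\[
{\cal F}_0\ge V_1(|\bar\phi|^2)+c_0\|P-1\|^2
\]
with $c_0>0$, and equality holds for $P=1$. Also ${\cal F}_0\le{\cal F}_\nu\le{\cal F}_0+C\sqrt\nu$.

Let $Q'$ be obtained from the part of $Q$ in one block by omitting $O(r^2)$ terms and variables. If $|\bar\phi|\le r^2$ and $r^{-10}\le\nu\le1$, then in the above normalization
\begin{equation}\label{gauss}
\log\int e^{-Q'-\nu|\xi|^2}=-L_tr^3{\cal F}_\nu+O(r^2\log r).
\end{equation}
\end{lemma}

\begin{proof}
First let $P=1$ and $k_\nu=e^{ip_\nu}-1$. Suitably normalized, one component of the $W$ field and its Goldstone field have the $5\times5$ form $|v|^2-vv^\dagger$, where $v=(k,-m_W)$. Deleting the row and column of $a_3$ leaves the determinant $\hat p_3^2(\hat p^2+m_W^2)^3$. A massless vector alone gives $\hat p_3^2(\hat p^2)^2$. Since $\int\log\hat p_3^2\,dp_3=0$, adding the scalars gives $V_1$.

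A general $P$ shifts $p_0$ by $\theta/L_t$, where $e^{i\theta}$ is its eigenvalue on the field in question. As in \cite{GPY} we use
\[
\prod_{p_0}\Big(4\sin^2\frac{p_0+\theta/L_t}2+2\cosh\omega-2\Big)=2\cosh L_t\omega-2\cos\theta .
\]
So every determinant is smallest at $\theta=0$. The field $d$ raises ${\cal F}_0$ by at least $c\|P_s-1\|^2$. If $P_w\ne1$, then $\bar\phi=0$, and $\chi$ raises it by at least $c\|P_w-1\|^2$.

The terms with a $z$ derivative alone give $\hat Q\ge c\hat p_3^2$. Hence ${\cal F}_\nu-{\cal F}_0\le C\int\log(1+C\nu/\hat p_3^2)\,dp_3\le C\sqrt\nu$.

Finally, tile a large torus by blocks. The form $Q+\nu$ differs from the direct sum of the forms $Q'+\nu$ by $O(r^2)$ terms and variables per block. All eigenvalues lie in $[\nu,Cr^4]$. By interlacing, the logarithms of the determinants differ by $O(r^2\log r)$ per block. Letting the torus grow gives (\ref{gauss}). Unmatched powers of $\e$ also contribute only $O(r^2\log r)$.
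\end{proof}

Let ${\bf e}$ be a fixed unit doublet. To a bounded Lipschitz function $\bar\rho\ge0$ we associate the configuration
\begin{equation}\label{bg}
U=1,\qquad\phi=\bar\rho(\e z){\bf e},\qquad\chi=\e b\phi/m_H^2,\qquad q=u=d=0 .
\end{equation}

\begin{lemma}
Consider a slab $0\le z\le n$, with $n$ a multiple of $r$, and give the terms in its end slices weight $1/2$. Fix each variable of the end slices within $\e^2$ of (\ref{bg}). The integral of $e^{-S}$ over the other variables is at least
\[
\exp\Big\{-A\Big[\frac1\e\int_0^{\e n}\big(\bar\rho'^2+V_\mu(\bar\rho)\big)d\zeta+C\delta^3n\Big]\Big\},
\]
where $C$ depends on $\bar\rho$ only through bounds on $\bar\rho$ and $\bar\rho'$. The partition function obeys $Z\ge\exp\{-|\Lambda|(\min V_\mu+C\delta^3)\}$.
\end{lemma}

\begin{proof}
The $z$-links that arrive from below at interior sites of blocks form a forest. Gauge transformations at interior sites set them to 1. Restrict all other variables that lie in or touch a block face to $\e^2$-balls around (\ref{bg}). This costs a factor $\e^{Cr^2}$ per block. Write the remaining variables as deviations $\e\xi$ from (\ref{bg}), and restrict them to $|\xi_i|\le r$.

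Taylor expansion gives, in each block,
\[
S_B=S_B(\text{background})+(\text{linear in }\xi)+Q'(\xi)+O(\e r^{20}),
\]
where $Q'$ is taken at one value of $\bar\rho$ in the block. The domain is symmetric, so dropping the linear term lowers the integral. So does adding $\nu|\xi|^2$ with $\nu=1/r$. The resulting Gaussian has variances at most $r/2$, and at least half of its mass lies in the domain. By Lemma 2 the fluctuations contribute at most $V_1+C\delta^3$ per site to the free energy, since $\delta^3=r^{-1/2}$.

The background has site energy $\mu\bar\rho^2-b^2\bar\rho^2/m_H^2$. Its hopping terms sum to at most $A\e^{-1}\int\bar\rho'^2+O(\e nA)$. This proves the first claim. For the second, use a constant $\bar\rho$ that minimizes $V_\mu$.
\end{proof}

\noindent{\it The upper bound.}
Let $F_1',F_2,F_3$ be bounded by $C$, Lipschitz with constant $C/\delta$, and zero outside $[\delta,\rho_c]$. With $\nabla F=F(\rho_{x+\hat3})-F(\rho_x)$ on $z$-links, define
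\begin{gather}
X_B=\sum_B\Big[\e^{-1}\nabla F_1+F_2(\rho_x)+2\e^{-1}F_3(\rho_x)\Re\phi_x^\dagger\chi_x\Big],\nonumber\\
V^X=V_\mu-\tfrac14F_1'^2-F_2-(2bF_3+F_3^2)\rho^2/m_H^2 .\label{VX}
\end{gather}
Fix a corner of the interior of $B$ with $x_0=0$. Let $\bar\phi$ and $P$ be the light doublet and the Polyakov loop there, and let $\bar\rho=|\bar\phi|$. If $E_B\le r^4$, the hopping and plaquette terms show that throughout $B$
\begin{equation}\label{const}
\rho_x=\bar\rho+O(\e r^3),\qquad\|P_x-1\|=\|P-1\|+O(\e r^3).
\end{equation}

\begin{lemma}
Let ${\cal E}$ be an event in $B$, and $v\le1$. Suppose that ${\cal E}$ and $E_B\le r^4$ together imply $V^X(\bar\rho)+c_0\|P-1\|^2\ge v$. Then
\[
\|\one_{\cal E}e^{X_B}\|\le\exp\{-L_tr^3(v-\min V_\mu-C\delta^3)\}.
\]
Moreover $|\log Z+|\Lambda|\min V_\mu|\le C\delta^3|\Lambda|$.
\end{lemma}

\begin{proof}
Use (\ref{stab}) and $|\rho_y-\rho_x|\le|U_l\phi_y-\phi_x|$. For each plaquette, link and site separately,
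\begin{equation}\label{coer}
\text{(term of }S-X)\ \ge\ c\cdot\text{(term of }E)-C .
\end{equation}
Let a circle denote terms that involve only interior sites. By (\ref{coer}), $\one_{\cal E}e^{X_B-S_B}$ is at most $\exp(Cr^2-c\sum_{\rm faces}|\psi_x|^2)$ times
\[
e^{-cr^4-c\sum^\circ|\psi_x|^2}
+\one\big[E^\circ\le r^4,\ V^X(\bar\rho)+c_0\|P-1\|^2\ge v\big]\,e^{X^\circ-S^\circ}.
\]
In the product over all reflected blocks the interiors now decouple. The face variables give a factor $\e^{-Cr^2}$ per block. The first term integrates to at most $e^{-cr^4+Cr^3\ell}$, which is negligible. It remains to integrate the second term.

{\it Gauge fixing.} Set to 1 the links of the following spanning tree of the interior: all $z$-links, the 2-links of the bottom layer, the 1-links of the edge of that layer through the corner, and the non-closing temporal links at the corner. Every $|f_j|$ is at most $\e r^2$, and $\bar\rho\le r^2$. Each link is compared with its value in the background $(P,\bar\phi)$ through $O(r)$ plaquettes. Each scalar is compared through $O(r)$ hopping terms. So all deviations $\e\xi$ from this background satisfy $|\xi_i|\le Cr^3$.

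The temporal hopping terms at the corner give $|(P_w-1)\bar\phi|\le C\e r^2$. For an SU(2) doublet, $|(P_w-1)\bar\phi|=\|P_w-1\|\bar\rho/\sqrt2$. Hence there is a flat background within $C\sqrt\e\,r$ of $(P,\bar\phi)$.

{\it Completing the squares.} Expand around $(P,\bar\phi)$. The $z$-hopping term of $\phi$ is the difference $\partial_3\eta_\phi$, and with $F_1$ it gives
\[
|\partial_3\eta_\phi|^2-F_1'(\bar\rho)\,\Re\frac{\bar\phi^\dagger\partial_3\eta_\phi}{\bar\rho}
=\Big|\partial_3\eta_\phi-\frac{F_1'(\bar\rho)\bar\phi}{2\bar\rho}\Big|^2-\frac{F_1'(\bar\rho)^2}4 .
\]
The site terms contain the source $-2(b+F_3)\Re\bar\phi^\dagger\eta_\chi$. Shifting $\eta_\chi$ removes it and leaves $-(b+F_3)^2\bar\rho^2/m_H^2$. Now replace the coefficients of the linear forms by those of the nearby flat background. The result is
\[
S^\circ-X^\circ=L_t(r-1)^3(V^X-V_1)(\bar\rho)+\sum_j|c_j+l_j(\xi)|^2+O(r^2)+O(\sqrt\e\,r^{20}),
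\]
where the $c_j$ do not depend on $\xi$. The $O(r^2)$ accounts for the missing top layer of $z$-links. The last error collects the Taylor remainders and the change of coefficients, and tends to zero.

{\it Integration.} On our domain, adding $r^{-10}|\xi|^2$ changes the exponent by $O(1)$. Extend the integral to all $\xi$. It is largest when all $c_j=0$, and then Lemma 2 applies. The integral over $(P,\bar\phi)$ gives a power of $1/\e$. For bounded $\bar\rho$, replacing $(r-1)^3$ by $r^3$ costs $O(r^2)$. For $\bar\rho$ above a suitable constant the free energy exceeds $L_tr^3$ in any case. Altogether
\[
Z\,\|\one_{\cal E}e^{X_B}\|^{n_B}\le\exp\{-|\Lambda|(v-C\delta^3)\}.
\]
With Lemma 3 this proves the first claim. For the second, take $X=0$, the sure event and $v=\min V_\mu$.
\end{proof}

Call $\mu$ a \emph{transition point} of $\Lambda$ if $\Pr(\rho_x\in I_j)\ge1/3$ for both $j=0$ and $j=1$.

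\begin{theorem}
Transition points exist, and all of them satisfy $|\mu-\mu_c|\le C\delta^3$. At such a point, with probability at least $1-e^{-r^2}$, a given site has $\|P_x-1\|\le\delta/2$ and $\rho_x$ within $\delta/2$ of $0$ or $\rho_c$.
\end{theorem}

\begin{proof}
We use (\ref{chess}), (\ref{const}) and Lemma 4 with $X=0$. Let $C_1$ be large.

If $\mu\ge\mu_c+C_1\delta^3$, then $\min V_\mu=0$, and $V_\mu\ge C_1\delta^3\rho_c^2/4$ for $\rho\ge\rho_c/2$. So $\Pr(\rho_x\in I_1)\le e^{-r^2}$.

If $\mu\le\mu_c-C_1\delta^3$, then $V_\mu-\min V_\mu\ge\frac34C_1\delta^3\rho_c^2$ for $\rho\le\rho_c/2$. So $\Pr(\rho_x\in I_0)\le e^{-r^2}$.

For $|\mu-\mu_c|\le C_1\delta^3$ we have $\min V_\mu=O(\delta^3)$. By Lemma 1, a violation of the stated conditions on $\rho_x$ or $P_x$ allows $v=c\delta^2$, so it has probability at most $e^{-r^2}$. By continuity in $\mu$, the two windows have equal probability somewhere in this interval.
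\end{proof}

The normalized jump of the Higgs field is thus $v/T_c=\sqrt2L_t(\rho_c+O(\delta))/\e$, which is the one-loop value.

\section{Properties of the bubble wall}

Let $\mu$ be a transition point. We impose different phases on two distant slices:
\[
{\cal W}=\{\rho_x\in I_0\text{ on the slice }z=0,\quad\rho_x\in I_1\text{ on the slice }z=L_z/2\}.
\]
This forces two walls, whose positions and shapes are free. Their free energy per unit area is
\[
\sigma=-\frac1{2A}\log\Pr({\cal W}).
\]

A block is \emph{good} if its $\rho_x$ all lie in $I_0$ or all lie in $I_1$. Otherwise it is \emph{bad}. Blocks are adjacent if they share a site. The \emph{wall region} $\Gamma$ is the union of those connected components of bad blocks that contain at least $(L/r)^2$ blocks. This definition discards the small bubbles present in each bulk phase.

Put $s_B=1$ for blocks in $0\le z\le L_z/2$ and $s_B=-1$ for the others. Let $k$ be smooth with compact support in $(0,\rho_c)$, and let $\Phi(\rho)=\int_0^\rho k$. The gauge invariant quantities
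\begin{align*}
D_B&=\sum_B\Big[\e^{-1}\nabla\Phi-s_Bk(\rho_x)\sqrt{V(\rho_x)}\Big],\\
D_B'&=\sum_Bk(\rho_x)\Big[\e^{-1}\Re\phi_x^\dagger\chi_x-b\rho_x^2/m_H^2(\rho_x)\Big]
\end{align*}
measure the violation in $B$ of the one-loop wall equations
\begin{equation}\label{walleq}
\frac{d\rho}{dz}=\pm\e\sqrt{V(\rho)},\qquad\Re\phi^\dagger\chi=\frac{\e b\rho^2}{m_H^2(\rho)} .
\end{equation}

\begin{theorem}
Assume (\ref{assume}), and let $\e$ be sufficiently small. On every lattice obeying (\ref{size}), at every transition point:

(a) The tension satisfies
\[
|\e\sigma-\sigma_0|\le C\delta\ell^2,\qquad\sigma_0=2\int_0^{\rho_c}\sqrt{V(\rho)}\,d\rho .
\]

(b) Given ${\cal W}$, with probability at least $1-e^{-\delta A/\e}$,
\[
\sum_{B\subset\Gamma}\big(|D_B|+|D_B'|\big)\le C\sqrt\delta\,\ell^2A/\e .
\]
In (b), the constant and the required smallness of $\e$ may depend on $k$.
\end{theorem}

Note that $\delta\asymp\e^{1/600}$. The separate terms of $D_B$ and $D_B'$ sum over $\Gamma$ to quantities of order $A/\e$. So (b) says that (\ref{walleq}) holds block by block, with a small mean relative error. The blocks are much thinner than the wall, since $r\ll1/\e$.

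The proof consists of the upper bound (\ref{upper}) and the lower bound (\ref{lower}).

\medskip\noindent{\it Upper bound on the probability of the walls.}
Let $G(\rho)$ be any function that is constant on $I_0$ and on $I_1$. We claim that on ${\cal W}$
\begin{equation}\label{flux}
\sum_{B\subset\Gamma}s_B\sum_B\nabla G=2A\,[G(\rho_c)-G(0)].
\end{equation}
If the sum ran over all blocks, this would follow by telescoping. Good blocks contribute nothing, so we must show that a component ${\cal C}$ with fewer than $(L/r)^2$ blocks contributes nothing either.

For an oriented link $l=(x,y)$ in any direction, set $\alpha_l=G(\rho_y)-G(\rho_x)$ if $l$ lies in a block of ${\cal C}$, and $\alpha_l=0$ otherwise. A link with $\alpha_l\ne0$ lies only in blocks of ${\cal C}$. So the contribution of ${\cal C}$ is the sum of $\pm\alpha_l$ over all $z$-links.

The circulation of $\alpha$ around any plaquette is zero. Indeed, take a block containing the plaquette. If it belongs to ${\cal C}$, the four differences cancel. If it is good, or lies in another component, all four values vanish. On ${\cal W}$, $\alpha$ also vanishes within the two reference slices. Therefore its sum along a $z$-line from one reference slice to the other is the same for all lines. Some column of blocks misses ${\cal C}$, so this sum is zero in both halves of the lattice. This proves (\ref{flux}).

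Choose $K$, independent of $\e$, such that $\sqrt V\le K\delta$ on $I_0\cup I_1$. Define
\[
F(\rho)=2\int_0^{\min(\rho,\rho_c)}\big(\sqrt V-K\delta\big)_+ .
\]
Then $F$ is constant on both windows, and
\[
F(\rho_c)\ge\sigma_0-C\delta,\qquad V-\tfrac14F'^2\ge\min(V,K^2\delta^2).
\]
For signs $\tau,\tau'$ and $t=c\sqrt\delta$, take
\[
X_B=s_B\e^{-1}\sum_B\nabla F+t\tau D_B+t\tau'D_B' .
\]
This has the form required in Lemma 4, and (\ref{VX}) gives
\[
V^X=V_\mu-\tfrac14F'^2+t\tau s_Bk\big(\sqrt V-\tfrac12F'\big)-\tfrac14t^2k^2\big(1+\rho^2/m_H^2\big).
\]
On the support of $k$ we have $\sqrt V-F'/2=K\delta$ and $V-F'^2/4\ge K\delta\sqrt V$. For small $c$ the terms containing $t$ remove at most half of this margin. Since $|\mu-\mu_c|\le C\delta^3$, it follows that $V^X\ge c\delta^2$ at distance at least $\delta/2$ from $\{0,\rho_c\}$. By (\ref{const}), $\bar\rho$ is at such a distance in a bad block with $E_B\le r^4$. Lemma 4 yields
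\[
\sum_{\tau,\tau'}\|\one_{B\ \rm bad}\,e^{X_B}\|\le4e^{-c\delta^2r^3}\le e^{-r^2}.
\]

Now sum over the possible regions $\Gamma$ and over the signs in each of their blocks, using (\ref{chess}). At most $(26e)^j$ connected sets of $j$ blocks contain a given block. For $j\ge(L/r)^2$, (\ref{size}) gives $n_B\le e^j$. The total weight of single large components is thus at most $\sum_{j\ge1}(26e^2e^{-r^2})^j\le1$. The total weight of families of them is at most $e$. With (\ref{flux}) for $G=F$ we obtain
\begin{equation}\label{upper}
\Big\langle\one_{\cal W}\exp\Big(t\sum_{B\subset\Gamma}(|D_B|+|D_B'|)\Big)\Big\rangle
\le\exp\Big\{1-\frac{2A}\e(\sigma_0-C\delta)\Big\}.
\end{equation}

\medskip\noindent{\it Lower bound on the probability of the walls.}
Lemma 3 cannot be used on the whole lattice, because its error $\delta^3L_z$ is unbounded. We use it only near the walls, and join the walls to the true bulk phases by reflection positivity.

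Let ${\cal K}(\omega,\omega')$ be the transfer kernel between the configurations of neighbouring slices. It is pointwise positive and symmetric, and $Z={\rm tr}\,{\cal K}^{L_z}$. Put $\lambda=Z^{1/L_z}$. As $L_z$ is even, the operator norm of ${\cal K}$ is at most $\lambda$. By Lemma 4 and Theorem 1, $|\log\lambda|\le C\delta^3A$.

Call a slice \emph{regular of type $j$}, for $j=0,1$, if within it:
\begin{itemize}
\item[(i)] $\|U_l-1\|\le\delta$ on closing links and $\|U_l-1\|\le\e\ell$ on all other links;
\item[(ii)] $|\phi_x-j\rho_c{\bf e}|\le\delta$ and $|\Xi_x|\le\e\ell$ at all sites;
\item[(iii)] all plaquette and hopping terms have norm at most $\e\ell$.
\end{itemize}
Let $\one_j$ be the indicator of this set. It is not gauge invariant, which does not matter for reflections in lattice planes.

{\it Step 1: regular slices are cheap.} By (\ref{coer}) and Lemma 3, $\langle e^{cE}\rangle\le\e^{-C|\Lambda|}$ for small $c$. Jensen's inequality and translation invariance show that each term of $E$ has mean at most $C\ell$.

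Consider a cell $\mathbb Z_{L_t}\times\{0,1\}^2$ of a slice. By Markov's inequality and Theorem 1, the following holds with probability at least $1/4$. All $|f_j|$ in the cell are at most $\e\ell^{3/4}$, and at one corner $|\rho-j\rho_c|\le\delta/2$ and $\|P-1\|\le\delta/2$. In that case, pass to a tree gauge on the cell and rotate $\phi$ at the corner along ${\bf e}$. Then (i)--(iii) hold on the cell with room to spare. They still hold for all gauge transformations within $\e^2$ of this one. By gauge invariance, the cell satisfies (i)--(iii) with probability at least $\e^C$.

Reflecting the cell in directions 1 and 2 fills the slice. The chessboard estimate for columns of unit cross section therefore gives
\[
\Pr(\text{slice }0\text{ is regular of type }j)\ge\e^{CL^2}.
\]

{\it Step 2: the bulk phases.} Reflection positivity in the planes $z=\pm L_z/4$ shows that the slices $0$ and $L_z/2$ are both regular of type $j$ with probability at least $\e^{CL^2}$. That is,
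\[
\iint\one_j(\omega)\,{\cal K}^{L_z/2}(\omega,\omega')^2\,\one_j(\omega')\ge\lambda^{L_z}\e^{CL^2}.
\]
By (\ref{coer}), ${\cal K}^2(\omega,\omega)\le\e^{-CL^2}$. The Cauchy--Schwarz inequality then gives ${\cal K}^{L_z/2}(\omega,\omega')\le\lambda^{L_z/2}\e^{-CL^2}$. Hence $(\one_j,{\cal K}^{L_z/2}\one_j)\ge\lambda^{L_z/2}\e^{CL^2}$. The bound on the operator norm implies, for every even $m\le L_z/2$,
\begin{equation}\label{bulk}
(\one_j,{\cal K}^m\one_j)\ge\lambda^{m-L_z/2}(\one_j,{\cal K}^{L_z/2}\one_j)\ge\lambda^m\e^{CL^2}.
\end{equation}
The loss does not depend on $L_z$.

{\it Step 3: the wall.} Let $\omega$ be regular of type $j$. Over $n_1=\lceil\delta/\e\rceil$ layers, with $z$-links equal to 1, deform it to $U=1$, $\phi=j\rho_c{\bf e}$, $\Xi=0$. We interpolate linearly in $\log U$ and in $\psi$.

All $f_j$ remain $O(\e\ell)$ along the way. The terms in the $z$ direction are $O(\delta/n_1)=O(\e)$. By (i)--(iii), neighbouring values of $\phi$, and of $\log U$ on closing links, differ by $O(\e\ell)$, and linear interpolation preserves this. The only other term to check is the hopping of $\phi$ across a closing link. It is controlled by the product $\|\log U_w\|\,|\phi|$. This product is $O(\e\ell)$ initially and grows at most by a constant factor.

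On the last of these layers change $\chi$ by $O(\e)$ to match (\ref{bg}). Restrict all variables to $\e^2$-balls around this interpolation. The cost in free energy is at most $C\ell^2$ per site, or $C\delta\ell^2A/\e$ in total.

Between two such pieces, one of each type, insert a slab as in Lemma 3. Let its profile solve $\bar\rho'=\sqrt V+\delta$ from $0$ until it reaches $\rho_c$, and let it stay there. This fits in $n_2\le C/(\e\delta)$ layers, with $n_2$ a multiple of $r$, and
\[
\int(\bar\rho'^2+V)\,d\zeta\le2\int\bar\rho'^2d\zeta=\sigma_0+2\delta\rho_c .
\]
The error of Lemma 3 and the replacement of $V_\mu$ by $V$ cost $C\delta^3n_2A\le C\delta^2A/\e$. Put $n=2n_1+n_2$, which is even and less than $L_z/2$. For all regular $\omega,\omega'$ of different types,
\begin{equation}\label{kernel}
{\cal K}^n(\omega,\omega')\ge\exp\{-A(\sigma_0+C\delta\ell^2)/\e\}.
\end{equation}

{\it Step 4: gluing.} Require the slices $0$ and $L_z/2+n$ to be regular of type 0, and the slices $n$ and $L_z/2$ to be regular of type 1. This implies ${\cal W}$. Use (\ref{kernel}) twice, and (\ref{bulk}) twice with $m=L_z/2-n$. Dividing by $Z=\lambda^{L_z}$ leaves a factor $\lambda^{-2n}$, and $n|\log\lambda|\le C\delta^2A/\e$. Hence
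\begin{equation}\label{lower}
\Pr({\cal W})\ge\exp\Big\{-\frac{2A}\e(\sigma_0+C\delta\ell^2)\Big\}.
\end{equation}

Part (a) follows from (\ref{lower}) and (\ref{upper}) with $k=0$. For part (b), divide (\ref{upper}) by (\ref{lower}) and apply Markov's inequality with $t=c\sqrt\delta$. This completes the proof of Theorem 2. \hfill$\square$

\medskip
Step 4 also shows that (a) is unchanged if each phase is imposed at both ends of a thick slab, instead of on one slice.

\medskip\noindent{\it The width and $\Delta\beta$.}
For $0<\rho_1<\rho_2<\rho_c$, define the intrinsic width as the volume between two levels of the Higgs field, per unit area:
\[
w=\frac1{2A}\,\#\{x\in\Gamma:\rho_1<\rho_x<\rho_2\}.
\]
For $k\ge0$, not identically zero, define the angle on the corresponding levels by
\[
\tan\beta[k]=\frac{\sum_{x\in\Gamma}k(\rho_x)\,\Re\phi_x^\dagger\tilde H_{2,x}}{\sum_{x\in\Gamma}k(\rho_x)\,\Re\phi_x^\dagger H_{1,x}} .
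\]
Neither definition refers to the position of the wall.

\begin{corollary}
Given ${\cal W}$, as $\e\to0$, in probability and uniformly over the lattices (\ref{size}),
\[
\e w\to\int_{\rho_1}^{\rho_2}\frac{d\rho}{\sqrt V},\qquad
\frac{\beta[k]-\pi/4}\e\to\frac{\int k\rho^2V^{-1/2}\,(b/m_H^2)\,d\rho}{\int k\rho^2V^{-1/2}\,d\rho}.
\]
The error in the second limit is $O(\sqrt\delta\,\ell^2)$.
\end{corollary}

\begin{proof}
Sum $s_BD_B$ over $\Gamma$, and use (\ref{flux}) with $G=\Phi$ together with Theorem 2(b). Replacing $k$ by $k/\sqrt V$ gives
\[
\frac\e{2A}\sum_{x\in\Gamma}k(\rho_x)=\int\frac{k\,d\rho}{\sqrt V}+O(\sqrt\delta\,\ell^2).
\]
Approximating an indicator function from above and below proves the first limit. For the second, note that
\[
\tan(\beta[k]-\pi/4)=\sum_\Gamma k\,\Re\phi^\dagger\chi\Big/\sum_\Gamma k\rho^2 .
\]
The bound on $D_B'$ replaces the numerator by $\e\sum_\Gamma kb\rho^2/m_H^2$. Now apply the previous formula to both sums.
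\end{proof}

Concentrating $k$ at a point after taking $\e\to0$ gives the profile of the angle, and hence its total change. To leading order in $\e$,
\begin{equation}\label{dbeta}
\beta(\rho)=\frac\pi4+\frac{\e b}{m_A^2+m_W^2(\rho)},\qquad
\Delta\beta=\frac{\e b}{m_A^2}\,\frac{m_W^2(\rho_c)}{m_A^2+m_W^2(\rho_c)} .
\end{equation}
These are the perturbative expressions, now derived from the full functional integral. Unlike the width of the averaged profile in \cite{Csikor}, $w$ stays bounded as $L\to\infty$. There is no conflict with the infrared argument of \cite{LR98}. That argument concerns $v\sim gT$, whereas here $v/T_c$ is of order $1/\e$.

\section{Conclusions}

We proved that one-loop PT gives the tension, the intrinsic width and the profile of $\beta$ for the electroweak wall of the bosonic lattice MSSM at weak coupling. The error bounds survive the infinite volume limit. No expansion in the soft gauge fields of the symmetric phase was needed, since their effect is contained in the bounds. The observables $w$ and $\beta[k]$ could also be used in simulations, in place of averaged profiles.

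The result is asymptotic in the coupling. The exponents are far from optimal, and we have not estimated how small $\e$ must be. In our limit $\tan\beta$ tends to one and the squark masses are positive. The theorems therefore do not cover the point $\tan\beta=6$, $m_U=0$ simulated in \cite{Csikor}, or the physical Higgs mass. The constants depend on $L_t$, so the continuum limit remains open, as does the inclusion of fermions.

\end{document}
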